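\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\A{\mathbb A}\def\C{\mathbb C}\def\F{\mathbb F}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fr#1{\mathfrak{#1}}\def\cal#1{\mathcal{#1}}\def\B#1{\mathbf{#1}}
\def\ba{\bm{\alpha}}\def\bg{\bm{\gamma}}
\def\D{\,\mathrm{d}}\def\eps{\varepsilon}
\renewcommand\le{\leqslant}\renewcommand\ge{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\E}{\mathbb E}

\title[Rational lines on hypersurfaces in fewer variables]{Rational lines on hypersurfaces:\\ uniform asymptotics in fewer variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 11E76, 14G05}
\keywords{Forms in many variables, circle method, rational lines}

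\begin{document}

\begin{abstract}
We count the pairs of integer vectors, of sizes at most $X$ and $Y$, that span a line on a non-singular hypersurface of degree $d\ge5$ in $n$ variables. Outside an explicit subvariety we obtain an asymptotic formula, with no relation imposed between $X$ and $Y$, once $n>2^{d-1}d(d+1)$. Brandes required $n>2^{d-1}d^4(d+1)(d+2)$. The degrees $2$, $3$ and $4$ are also covered. For a general hypersurface nothing needs to be removed. With somewhat more variables, we find the exact range of $X$ and $Y$ in which this is so for every non-singular hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Consider an integral form of degree $d$ in $n$ variables whose singular locus has codimension greater than $(d-1)2^d$. By a theorem of Birch \cite{birch}, it has $cX^{n-d}+O(X^{n-d-\nu})$ integer zeros of size at most $X$, for some $\nu>0$, and $c$ is positive if there is a non-singular rational zero. Diao and Wurzinger \cite{DW} have recently shown that codimension $2^{d+1}-3$ suffices for a smoothly weighted count.

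We are concerned with the corresponding problem for lines. Let $F\in\Z[x_1,\ldots,x_n]$ be a non-singular form of degree $d\ge2$ with zero set $\cal V\subseteq\A^n$, and expand
\[
 F(u\B x+v\B y)=\sum_{j=0}^d u^jv^{d-j}F_j(\B x,\B y).
\]
The span of $\B x$ and $\B y$ lies in $\cal V$ precisely when
\begin{equation}\label{sys}
 F_j(\B x,\B y)=0\qquad(0\le j\le d).
\end{equation}
For $\cal U\subseteq\cal V$ let $N_{\cal U}(X,Y)$ be the number of integer solutions $\B x,\B y\in\cal U$ with $|\B x|\le X$ and $|\B y|\le Y$. We drop the subscript when $\cal U=\cal V\setminus\{\bm0\}$. By symmetry we may always suppose that $X\ge Y\ge1$. The expected order of magnitude is $(XY)^{n-D}$, where $D=\frac12d(d+1)$.

Brandes \cite{FRF} proved the expected asymptotic formula for $X=Y$ when $d\ge3$ and $n>3\cdot2^{d-1}(d-1)(d+2)$. In \cite{FRF2} she allowed unequal boxes, with a number of variables that grows with $\log X/\log Y$. Finally, in \cite[Theorem~1.1]{lines} she treated all $X$ and $Y$, on a Zariski-open set $\cal U$, for
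\begin{equation}\label{old}
 d\ge5\qquad\text{and}\qquad n>2^{d-1}d^4(d+1)(d+2).
\end{equation}
We show that all $X$ and $Y$ can be handled in fewer variables than \cite{FRF} needs for $X=Y$. Put
\[
 n_0=2^d\max\{D,3d\}=\begin{cases}2^{d-1}d(d+1)&\text{if }d\ge5,\\ 24,\ 72,\ 192&\text{if }d=2,\ 3,\ 4,\end{cases}
 \qquad\qquad \rho=\tfrac12n_0.
\]
Let $\cal Z$ consist of the origin and those $\B y\in\C^n$ for which one of the forms $F_j(\,\cdot\,,\B y)$ with $2\le j\le d-1$ has a singular locus of codimension at most $\rho$ in $\A^n$.

\begin{thm}\label{T1}
Let $F\in\Z[x_1,\ldots,x_n]$ be a non-singular form of degree $d\ge2$, and suppose that $n>n_0$. Then $\cal Z$ is Zariski-closed of dimension at most $\rho$. With $\cal U=\cal V\setminus\cal Z$, there is a $\nu>0$ such that
\begin{equation}\label{main}
 N_{\cal U}(X,Y)=\fr c\,(XY)^{n-D}+O\big((XY)^{n-D}Y^{-\nu}\big)
\end{equation}
for all $X\ge Y\ge1$. Here $\fr c=\chi_\infty\prod_p\chi_p$ is the absolutely convergent product of the local densities of \eqref{sys}.
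\end{thm}

The bound \eqref{old} is thus divided by $d^3(d+2)$. For quintic forms, the condition $n>420000$ becomes $n>480$.

Two differences from the arXiv version of \cite{lines} need comment. First, the saving stated there is $(XY)^{-\nu}$, but this has to be read as $Y^{-\nu}$. The left side of \eqref{main} is constant for $Y$ between consecutive integers, so when $\fr c>0$ no saving beyond $Y^{-1}$ is possible. Secondly, the open set in \cite{lines} is defined by the rank of the Hessian, which corresponds to using only $j=2$ above. For $d\ge4$ this is not enough. The form
\[
 x_n^{d-1}x_1+x_n^{d-2}Q(x_2,\ldots,x_{n-1})+G(x_1,\ldots,x_{n-1})
\]
has invertible Hessian at $\B y=(0,\ldots,0,1)$ if $Q$ is non-degenerate. Yet for this $\B y$ the system \eqref{sys} reduces to $x_1=Q=G=0$, of total degree $d+3<D$.

The possibility of taking $\cal U=\cal V\setminus\{\bm0\}$ is raised in \cite{lines}. Our next result shows that this is permissible for general forms, and for all forms when $Y$ is not too small.

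\begin{thm}\label{T2}
Let $d\ge2$ and $n>n_0$. For $F$ outside a proper Zariski-closed set of forms one has $\cal Z=\{\bm0\}$, so that \eqref{main} holds for $N(X,Y)$. For every non-singular $F$ one has
\[
 N(X,Y)=\fr c\,(XY)^{n-D}+O\big((XY)^{n-D}Y^{-\nu}+X^{n-d}Y^{\rho}\big).
\]
\end{thm}

When $Y=X^\psi$ with $0<\psi\le1$, this saves a power of $X$ provided that in addition $n>\rho+D+\frac12d(d-1)\psi^{-1}$, which improves on \cite[Theorem~1.4]{lines}. With more variables, though still fewer than in \eqref{old}, we obtain the optimal range.

\begin{thm}\label{T3}
Let $F$ be a non-singular form of degree $d\ge3$ in $n>4Dn_0$ variables. Then for all $X\ge Y\ge1$ one has
\[
 N(X,Y)=\fr c\,(XY)^{n-D}+O\big((XY)^{n-D}Y^{-\nu}+X^{n-d-1}Y\big).
\]
In particular, $N(X,Y)=(\fr c+o(1))(XY)^{n-D}$ as $Y\to\infty$, provided that
\[
 Y^{n-D-1}/X^{D-d-1}\to\infty.
\]
For $F=\sum_i(-1)^ix_i^d$ this last condition is also necessary.
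\end{thm}

Our basic tool is van der Corput differencing, with the graded lengths of Browning and Prendiville \cite{BP} and the dilated shifts of Diao and Wurzinger \cite{DW}. The second moment argument in Lemma~\ref{Lmeas} is a variant of one in \cite{DW}. From Brandes \cite{FRF} we take the idea of isolating each frequency by its own sequence of differences. Browning and Heath-Brown \cite{BHB} remove terms of higher degree by means of shifts divisible by their denominators, and Schindler \cite{Sch} discards those $\B y$ whose fibres are too singular. We use both devices.

Two further ideas account for the saving. Rather than fixing $\B y$, we take as many differences in $\B y$ as the size of $Y$ allows, so that a single application of the circle method covers all $X$ and $Y$. The denominators of the surviving terms are then shared out among several differences in $\B x$, and their product may therefore exceed $X$.

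For $d\ge5$, the value $n=n_0$ is exactly where the diagonal contribution $X^{-n/2^{d-1}}$ from $d-1$ differences meets the saving $X^{-2D}$ required when $X=Y$. We do not reach the $O(2^d)$ variables now known to suffice for points, and we do not claim that $n_0$ is optimal.

\textbf{Notation.} We write $|\B x|$ for the maximum norm, $\|\alpha\|$ for the distance to the nearest integer, and $e(\alpha)=e^{2\pi i\alpha}$. The symbol $\E$ denotes an average over integer points, and $\partial_{\B h}f(\B x)=f(\B x+\B h)-f(\B x)$. Dimensions are affine and are taken over an algebraically closed field. Implicit constants may depend on $F$ and on the small positive numbers $\eps$ and $\tau$. We put $P_j=X^jY^{d-j}$, so that $P_0\cdots P_d=(XY)^D$, and we assume throughout that $n>n_0$.

\section{The exceptional set and a counting lemma}

We repeatedly use the following consequence of the affine dimension theorem.
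\begin{itemize}
\item[$(*)$] If a closed cone meets a linear subspace $L$ in a set of codimension $c$ in $L$, then the cone has codimension at least $c$ in the ambient space.
\end{itemize}
We also use the trivial bound for points on a variety. A variety of bounded degree and codimension $c$ in $\A^n$ contains a proportion $O(H^{-c})$ of the integer points with $|\B u|\le H$. Over $\overline\F_p$ the corresponding bound is $O(\min\{H,p\}^{-c})$.

Let $\cal Z'$ be the set of $\B y$ for which at most $\rho$ coordinates of $\nabla F(\B y)$ are non-zero.

\begin{lem}\label{LZ}
Both $\cal Z$ and $\cal Z'$ are closed cones of dimension at most $\rho$.
\end{lem}

\begin{proof}
Let $2\le j\le d-1$. The cone $\nabla_{\B x}F_j(\B x,\B y)=\bm0$ in $\A^{2n}$ meets the diagonal only in the origin, since $\nabla_{\B x}F_j(\B z,\B z)=\binom{d-1}{j-1}\nabla F(\B z)$. By $(*)$ it has dimension at most $n$. Its fibres over $\B y$ are cones, so their dimension is upper semicontinuous. Hence the $\B y$ with a fibre of dimension at least $n-\rho$ form a closed cone of dimension at most $\rho$.

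If all but $\rho$ specified partial derivatives of $F$ are set to zero, we obtain a cone that is cut down to the origin by $\rho$ further homogeneous equations. This proves the claim for $\cal Z'$.
\end{proof}

Suppose we are given lengths $H_1,\ldots,H_r\ge1$ and exponents $e_1,\ldots,e_r\in[1,2^d]$, where $r\le d$. For a function $g(\B u_1,\ldots,\B u_r)$ on $\Z^{nr}$ define a mixed norm by
\[
 g_r=|g|,\qquad g_{l-1}=\Big(\E_{|\B u_l|\le H_l}g_l^{\,e_l}\Big)^{1/e_l},\qquad \|g\|_*=g_0 .
\]

\begin{lem}\label{Lnorm}
Let $\cal W\subseteq\A^{nr}$ be defined over $\Q$ by at most $n$ polynomials of degree at most $d$, and have codimension at least $c$, where $0\le c\le n$ is an integer. If $\Delta\ge1$ and $H_l\ge\Delta^{e_l}$ for all $l$, then $\|1_{\cal W}\|_*\ll_{n,d}\Delta^{-c}$. The same is true over $\F_p$, provided that $p\ge\Delta^{e_l}$ for all $l$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $0\le i<c$, consider the set of $\B u_1$ above which the fibre of $\cal W$ has codimension $i$. This set has codimension at least $c-i$. By elimination of quantifiers it is constructible, with complexity bounded in terms of $n$ and $d$ in every characteristic. It therefore contains a proportion $O(\Delta^{-e_1(c-i)})$ of the points $|\B u_1|\le H_1$. On this set the inductive hypothesis gives $g_1\ll\Delta^{-i}$, and outside all these sets it gives $g_1\ll\Delta^{-c}$. Thus $\E g_1^{e_1}\ll\Delta^{-ce_1}$.
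\end{proof}

\section{Van der Corput differences in two sets of variables}

Fix a closed set $\cal E\supseteq\cal Z\cup\cal Z'$ of dimension at most $\rho$, on which implicit constants may depend. For $\ba=(\alpha_0,\ldots,\alpha_d)\in(\R/\Z)^{d+1}$ put
\[
 S(\ba)=\sum_{\substack{|\B y|\le Y\\ \B y\notin\cal E}}\ \sum_{|\B x|\le X}e\bigg(\sum_{j=0}^d\alpha_jF_j(\B x,\B y)\bigg).
\]
We study the sets of large values
\[
 \fr L(\Delta)=\big\{\ba:|S(\ba)|\ge(XY)^n\Delta^{-n_0-1/2}\big\}.
\]
Let $\tau\in(0,1)$ be small in terms of $d$, and suppose that $\Delta\ge\Delta_0$, where $\Delta_0$ is large in terms of $F$, $\cal E$ and $\tau$. We write $m=2^d-2$.

To isolate $\alpha_j$ we take $b$ differences in $\B y$ and then $j-1$ differences in $\B x$. Here
\[
 b\ge0,\qquad j\ge1,\qquad b+j\le d,\qquad\text{and}\qquad \Delta^{2^b}\le Y\ \text{ if }b\ge1 .
\]
Put $b^*=1$ if $b=0$ and $j<d$, and put $b^*=b$ otherwise. Define
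\begin{gather*}
 K_l=\Delta^{2^l}\quad(1\le l\le b),\qquad H_l=\Delta^{2^{b^*+l}}\quad(1\le l<j),\\
 B=Y^{d-b-j}\prod_{l\le b}K_l\prod_{l<j}H_l,\qquad
 \Theta=\begin{cases}\Delta^{2^{b^*}}&\text{if }j=1<d-b,\\1&\text{otherwise.}\end{cases}
\end{gather*}
The terms $\alpha_iF_i$ with $j<i\le d-b$ survive these differences. To deal with them, suppose we have natural numbers $Q_1,\ldots,Q_j$ with product $Q$, and real numbers $W_l\ge Q_l$ with product $W$, such that
\begin{equation}\label{hyp}
 W_lH_l\le X\quad(l<j),\qquad W_j\le X,\qquad \|Q\alpha_i\|\le W/P_i\quad(j<i\le d-b).
\end{equation}
Let $\cal T$ be the set of products $t=t_1'\cdots t_b't_1\cdots t_{j-1}$ of natural numbers $t_l'\le Y/K_l$ and $t_l\le X/(W_lH_l)$. The product of these upper bounds is
\begin{equation}\label{T}
 T=\frac{P_jW_j}{XWB}.
\end{equation}

\begin{lem}\label{Ldiff}
There is a constant $C=C(F)\ge1$ with the following property. If $\ba\in\fr L(\Delta)$ satisfies \eqref{hyp}, then for every $t\in\cal T$ there is a natural number $g\le CB$ with
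\[
 \|gtQ\alpha_j\|\le\Theta W_j/X.
\]
If $b+j=d$ and a prime $p\ge\Delta^{2^{d-1}}$ is given, then $g$ may be taken coprime to $p$.
\end{lem}

\begin{proof}
Suppose that for some $t$ there is no such $g$. We show that
\begin{equation}\label{goal}
 S(\ba)\ll(XY)^n\Delta^{-n_0-1}(\log\Delta)^n,
\end{equation}
which is a contradiction. If $b=0$, we fix $\B y\notin\cal E$ and estimate the sum over $\B x$. If $b\ge1$, we restore the terms with $\B y\in\cal E$. The error so incurred is acceptable, because $Y^{\rho-n}\le\Delta^{-2(n-\rho)}\le\Delta^{-n_0-1}$.

\emph{Differencing.} Let $f$ be supported on $|\B x|\le X$, and let $a\in\mathbb N$ and $H\ge1$ satisfy $aH\le X$. Averaging over the shifts $a\B u$ with $\B u\in[0,H]^n$ and applying Cauchy's inequality gives
\[
 \Big|X^{-n}\sum_{\B x}f(\B x)\Big|^2\ll\E_{|\B u|\le H}\Big|X^{-n}\sum_{\B x}f(\B x+a\B u)\overline{f(\B x)}\Big|.
\]
The same argument applies to a sum over $(\B x,\B y)$ with shifts in $\B y$. We use it first with the shifts $\B k_l=t_l'\B v_l$ in $\B y$, where $|\B v_l|\le K_l$. We then take the sum over $\B y$ outside the absolute value, and use the shifts $\B h_l=Q_lt_l\B u_l$ in $\B x$, where $|\B u_l|\le H_l$. With $r=b+j-1$, the normalised sum is then $O(\|\,|\Sigma|^{1/2^r}\|_*)$, where
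\[
 \Sigma=X^{-n}\sum_{\B x\in\fr B}e\bigg(\sum_i\alpha_i\,\partial_{\B k_1}\cdots\partial_{\B k_b}\partial_{\B h_1}\cdots\partial_{\B h_{j-1}}F_i(\B x,\B y)\bigg)
\]
and $\fr B\subseteq[-X,X]^n$ is a box depending on the shifts. The variables in the norm, and their exponents, are
\[
 \B v_1,\ldots,\B v_b,\ \B y,\ \B u_1,\ldots,\B u_{j-1}\qquad\text{and}\qquad 2,\ldots,2^b,\ 2^b,\ 2^{b+1},\ldots,2^r.
\]
The variable $\B y$ is omitted if $b=0$.

\emph{The inner sum.} The terms with $i>d-b$ vanish, and those with $i<j$ do not depend on $\B x$. The term $i=j$ is linear in $\B x$, and the coefficient of $x_s$ is $\alpha_jtQ_1\cdots Q_{j-1}G_s$, where
\[
 G_s=\frac{\partial_{\B k_1}\cdots\partial_{\B k_b}\Phi(\B e_s,\B u_1,\ldots,\B u_{j-1},\B y,\ldots,\B y)}{(d-j)!\;t_1'\cdots t_b'} .
\]
Here $\B e_s$ is a unit vector and $\Phi$ is the symmetric multilinear form with $\Phi(\B x,\ldots,\B x)=d!F(\B x)$. Each monomial of a differenced polynomial contains a coordinate of every shift. It follows that the $G_s$ are integers of size $O(B)$, and this remains true if the ranges of the variables are doubled. We choose $C$ so that $|G_s|\le CB$ in the doubled ranges.

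Put $U=X/W_j$, and split $\fr B$ into $O((X/U)^n)$ sets of points $\B x_0+Q_j\B z$, in each of which $\B z$ runs over a box in $[0,U]^n$. For $j<i\le d-b$, the differenced form $F_i$ is a constant plus $Q\Psi_i(\B z)$, where $\Psi_i\in\Z[\B z]$ has no constant term. Since $|\B h_l|/Q_l\le X/W_l$, the coefficients of $\Psi_i$ in degree $\kappa\ge1$ are
\[
 \ll Y^{d-i}X^{i-j+1-\kappa}Q_j^{\kappa-1}\prod_{l<j}\frac{X}{W_l}\le\frac{P_i}{W}\,U^{-\kappa}.
\]
By \eqref{hyp}, the phase $\alpha_iQ\Psi_i(\B z)$ agrees modulo $1$ with a polynomial in $\B z/U$ with bounded coefficients. We remove it by partial summation and obtain
\[
 \Sigma\ll\Pi:=\prod_{s=1}^n\min\big\{1,(U\|\lambda_s\|)^{-1}\big\},\qquad \lambda_s=tQ\alpha_jG_s .
\]
By assumption, $\|\lambda_s\|\le\Theta/U$ forces $G_s=0$, or $p\mid G_s$ in the situation of the last assertion. If $b+j=d$, then $\Pi$ does not depend on $\B y$, and we omit $\B y$ from the norm.

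\emph{The variety.} Let $\cal W$ be the cone $G_1=\ldots=G_n=0$ in the variables of the norm. If $b\ge1$ or $j=d$, restrict to the subspace on which all $t_l'\B v_l$, all $\B u_l$ and (if present) $\B y$ equal one vector $\B z$. There $(G_s)_s$ is a positive multiple of $\nabla F(\B z)$, since the $b$-th forward difference of $x^{d-j}$ at $x=1$ is positive. By $(*)$, the codimension of $\cal W$ is at least $n$.

If $b+j=d$, then $G_s=\Phi(\B e_s,\B u_1,\ldots,\B u_{j-1},\B v_1,\ldots,\B v_b)$. The diagonal then gives the same conclusion over $\F_p$, because $p$ is large and so $F$ is non-singular modulo $p$. If $b=0$ and $2\le j<d$, then $\cal W$ meets the diagonal in the singular locus of $F_j(\,\cdot\,,\B y)$. As $\B y\notin\cal Z$, its codimension is at least $\rho+1$.

\emph{The case $\Theta=1$.} Here the $\lambda_s$ are linear in the last variable $\B w$ of the norm, whose range is $|\B w|\le H$, say. Put $K=\Delta^{2^dn}$. Those $\B w$ with $\|\lambda_s\|>K/U$ for some $s$ have $\Pi\le K^{-1}$. Sort the others by the integers $i_s=\lfloor U\lambda_s\rfloor$, where $\lambda_s$ is reduced to $(-\frac12,\frac12]$. Within one class we have $\Pi\ll\prod_s(1+|i_s|)^{-1}$, and the difference of two members satisfies $\|\lambda_s\|\le1/U$ for all $s$. Hence, as in \cite[Chapter~13]{dav},
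\[
 \E_{|\B w|\le H}\Pi\ll K^{-1}+(\log K)^n\E_{|\B w|\le2H}1_{\cal W}.
\]
It follows that $\|\Pi^{1/2^r}\|_*\ll\Delta^{-n}+(\log\Delta)^n\|1_{\cal W}\|_*$, with the last range doubled on the right. Lemma~\ref{Lnorm} now gives \eqref{goal}. When $b=0$ and $j<d$ we apply that lemma with $\Delta^2$ in place of $\Delta$, noting that $2(\rho+1)>n_0+1$.

\emph{The case $j=1<d-b$.} Each non-zero $G_s$ contributes a factor at most $\Theta^{-1}$ to $\Pi$. If $b=0$, then $(G_s)_s=\nabla F(\B y)$ and $\B y\notin\cal Z'$, whence $\Pi\le\Delta^{-2(\rho+1)}$. If $b\ge1$, then
\[
 \Pi^{1/2^b}\le\sum_{I\subseteq\{1,\ldots,n\}}\Delta^{-|I|}1_{\cal W_I},
\]
where $\cal W_I$ is the cone on which $G_s=0$ for all $s\notin I$. It has codimension at least $n-|I|$, so Lemma~\ref{Lnorm} again gives \eqref{goal}.
\end{proof}

By varying $t$ we can turn this into a rational approximation. It is important that no power of $\log X$ is lost, since $\Delta$ may be very small compared with $X$.

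\begin{lem}\label{Lapprox}
Let $\ba\in\fr L(\Delta)$ satisfy \eqref{hyp}. Suppose that $B\Theta\Delta^\tau\le M\le\Delta^{O(1)}$ and $W_jM\le X$. Then there is a natural number $q\le M$ with $\|qQ\alpha_j\|\le MW/P_j$.
\end{lem}

\begin{proof}
Put $B'=CB$ and $\theta_0=\Theta W_j/X$, so that $\theta_0\le(B\Delta^\tau)^{-1}$. Dirichlet's theorem provides coprime $a$ and $q$ with $1\le q\le2B'\le M$ and $\theta=|qQ\alpha_j-a|\le1/(2B')$.

Suppose that $t\in\cal T$ is coprime to $q$ and that $t\theta\le1/(2B')$. With $g$ as in Lemma~\ref{Ldiff}, the number $gtQ\alpha_j$ differs from $gta/q$ by $gt\theta/q\le1/(2q)$. If $q\nmid g$, then $\|gtQ\alpha_j\|\ge1/(2q)>\theta_0$, which is impossible. Hence $q\mid g$, and $t\theta\le gt\theta/q=\|gtQ\alpha_j\|\le\theta_0$.

Let $\varpi\ll\log\Delta$ be the least prime not dividing $q$. The set $\cal T$ contains $1,\varpi,\ldots,\varpi^h$ for some $h$ with $\varpi^h\ge T\varpi^{-d}$. Since $\varpi\theta_0\le1/(2B')$, the preceding paragraph applies to each of these powers in turn. By \eqref{T} we conclude that
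\[
 \theta\le\varpi^d\theta_0/T=\varpi^dB\Theta W/P_j\le MW/P_j.\qedhere
\]
\end{proof}

When $b+j=d$, no terms of higher degree survive. We then take $Q_l=W_l=1$, and we have $B=\Delta^m$ and $\Theta=1$. In this situation some information remains even if $X<\Delta^m$.

\begin{lem}\label{Lmeas}
Suppose that $b+j=d$ and $X\ge\Delta^{2^{d-1}+\tau}$, and put $M=\Delta^{m+d\tau}$. There is a set of measure $O(M^2\Delta^\tau/P_j)$ that contains $\alpha_j$ for every $\ba\in\fr L(\Delta)$.
\end{lem}

\begin{proof}
If $X\ge M$ this follows from Lemma~\ref{Lapprox}, so suppose that $X<M$. Let $\cal G\subseteq\R/\Z$ be the union of the intervals of radius $(XM)^{-1}$ about the fractions $a/p$, where $p\in(X/8,X/4]$ is prime and $1\le a<p$. These intervals are disjoint, so $\cal G$ has measure $\gamma\gg X/(M\log X)$.

If $t\alpha_j$ lies in the interval about $a/p$, then $\|gt\alpha_j\|\ge3/X$ for every $g\le CB$ coprime to $p$. Lemma~\ref{Ldiff} therefore shows that $t\alpha_j\notin\cal G$ for all $t\in\cal T$ and $\ba\in\fr L(\Delta)$.

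The Fourier coefficients $c_h$ of $1_{\cal G}$ satisfy $\sum|c_h|^2=\gamma$ and $c_h\ll X^2/|h|$. Write $d_2$ for the divisor function. By Parseval's identity and Cauchy's inequality,
\[
 \int_0^1\Big|\sum_{t\in\cal T}\big(1_{\cal G}(t\alpha)-\gamma\big)\Big|^2\D\alpha
 =\sum_{N\ne0}\Big|\sum_{t\in\cal T,\ t\mid N}c_{N/t}\Big|^2
 \le\sum_{t\in\cal T}\sum_{h\ne0}d_2(t|h|)|c_h|^2\ll\Delta^\eps\gamma\,\#\cal T .
\]
In the last step we used the first property of $c_h$ for $|h|$ up to a large power of $\Delta$, and the second beyond that point. The divisor bound also gives $\#\cal T\gg T\Delta^{-\eps}$. Hence the set of $\alpha$ with $t\alpha\notin\cal G$ for all $t\in\cal T$ has measure
\[
 \ll\frac{\Delta^\eps}{\gamma\,\#\cal T}\ll\Delta^{3\eps}\cdot\frac MX\cdot\frac{XB}{P_j}\ll\frac{M^2\Delta^\tau}{P_j}.\qedhere
\]
\end{proof}

\begin{lem}\label{Lall}
Suppose that $Y\ge M=\Delta^{m+\tau}$ and $\ba\in\fr L(\Delta)$. Then for $0\le j\le d$ there is a natural number $q_j\le M$ with $\|q_j\alpha_j\|\le M/P_j$.
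\end{lem}

\begin{proof}
For $j\ge1$ apply Lemma~\ref{Lapprox} with $b=d-j$. For $j=0$, restore the terms $\B y\in\cal E$ as in the proof of Lemma~\ref{Ldiff}, and interchange the roles of $\B x$ and $\B y$. The argument for $(b,j)=(0,d)$ then applies, since it uses neither $\cal E$ nor the relative size of $X$ and $Y$.
\end{proof}

\section{The minor arcs}

The contribution of the minor arcs is controlled by the following estimate.

\begin{prop}\label{Pvol}
For $X\ge Y\ge1$ and $\Delta\ge\Delta_0$ one has $\vol\fr L(\Delta)\ll(XY)^{-D}\Delta^{n_0+1/4}$.
\end{prop}

\begin{proof}
Write $X=\Delta^{\xi+d\tau}$ and $Y=\Delta^\eta$. It suffices to prove the bound with exponent $n_0+O_d(\tau)$. If $\xi<2^{d-1}$, then $(XY)^D\le\Delta^{2^dD+O(\tau)}$ and there is nothing to prove. So let $\xi\ge2^{d-1}$. Let $b$ be the largest integer in $[1,d-1]$ with $2^b\le\eta$, or $b=0$ if $\eta<2$. Put $k=d-b$.

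We cover $\fr L(\Delta)$ by products of subsets of $\R/\Z$. We say that $\alpha_j$ has \emph{cost} $\mu_j$ if it contributes a factor $O(\Delta^{\mu_j+O(\tau)}/P_j)$ to their total volume. Our task is to arrange that $\mu=\mu_0+\ldots+\mu_d\le n_0$. There are three ways to treat a frequency.

\smallskip
(A) We may leave $\alpha_j$ unrestricted, at cost $j\xi+(d-j)\eta$.

(B) If $j\ge k$, we may apply Lemma~\ref{Lmeas} with $d-j$ differences in $\B y$, at cost $2m$.

(C) We may apply Lemma~\ref{Lapprox} with $b$ differences in $\B y$ for $j=k,k-1,\ldots$ in succession. Choose $m_j$ with $B\Theta\le\Delta^{m_j}$, and put $M_j=\Delta^{m_j+\tau}$. The outcome is a sequence of natural numbers $q_j\le M_j$ with
\begin{equation}\label{nest}
 \|q_j\cdots q_k\alpha_j\|\le M_j\cdots M_k/P_j .
\end{equation}
To reach the index $j$, we put each $i\in(j,k]$ into one of $j$ \emph{slots}. Let $Q_l$ and $W_l$ be the products of the $q_i$ and of the $M_i$ in slot $l$. The last condition in \eqref{hyp} then follows from \eqref{nest} for the larger indices. Define the \emph{load} of slot $l$ to be the sum of its $m_i$, increased by $2^{b^*+l}$ if $l<j$ and by $m_j$ if $l=j$. Lemma~\ref{Lapprox} applies provided that no load exceeds $\xi$. An empty slot $l<j$ has load at most $2^{d-1}$, and can be ignored. On summing over $q_j$, we see that the cost is
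\[
 \mu_j=2m_j+m_{j+1}+\ldots+m_k .
\]
If all the indices $1\le j\le k$ are reached, their total cost is $\sum_{j=1}^k(j+1)m_j$.

\smallskip
\emph{Case 1: $k=1$.} Use (B) for all $j\ge1$. If $\eta\ge m+\tau$, then $\alpha_0$ costs $2m$ by Lemma~\ref{Lall}. Otherwise it costs $dm$ by (A). Hence $\mu\le3dm<n_0$.

\smallskip
\emph{Case 2: $2\le k\le d-1$.} Here $b\ge1$ and $\eta<2^{b+1}$, so we may take
\[
 m_j=2^b\big(2^j+2(k-j)\big)\quad(2\le j\le k),\qquad m_1=2^b(2k+1).
\]
Put $\delta=\max\{0,k^2-3k-4\}$ and $\xi_0=2^b(2^k+2+\delta)$.

Suppose first that $\xi<\xi_0$. Using (B) for $j\ge k$ and (A) for $j<k$, we obtain
\[
 2^{-b}\mu\le2^k\Big(2b+2+\tbinom k2\Big)+2kd+\tbinom k2\delta .
\]
If $k=2$, the right side is $12d-4$, so that $\mu<3d2^d$. If $k\ge3$, we observe that
\[
 D-\Big(2b+2+\tbinom k2\Big)=(b+1)\big(k-2+\tfrac b2\big)\ge(b+1)\big(k-\tfrac32\big)
\]
and $2d\le(b+1)(k+1)$. Thus $\mu\le2^dD$ follows from
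\[
 k(k+1)+\tfrac12\tbinom k2\delta\le2^k\big(k-\tfrac32\big).
\]
For $k=3,4,5,6$ this reads $12\le12$, $20\le40$, $60\le112$ and $147\le288$. For $k\ge7$ the number $k^4/4$ lies between the two sides.

Now suppose that $\xi\ge\xi_0$. Use (B) for $j>k$ and (A) for $j=0$. Method (C) reaches $k$, since $m_k=2^d$. For $2\le j<k$, put the index $k$ into slot $1$ and all others into slot $j$. The first load is $2^b(2^k+2)$, and the second is at most
\[
 m_2+\ldots+m_{k-1}=2^b(2^k+k^2-3k-2)\le\xi_0.
\]
So every $j\ge2$ is reached. If $j=1$ is not reached, then $\xi<m_1+\ldots+m_k$. We then use (A), whose cost exceeds that of (C) by at most $(d-1)2^{b+1}-m_1<2^b(2b-2)$. Since
\[
 2^{-b}\sum_{j=1}^k(j+1)m_j=k2^{k+1}+\tfrac13k(k-1)(k+4)+2,
\]
we find in either event that
\[
 2^{-b}\mu\le d2^{k+1}+k\big(\tfrac13(k-1)(k+4)+2\big)+4b\le d2^{k+1}+k2^k+b2^k=3d2^k .
\]

\smallskip
\emph{Case 3: $k=d$.} Here $b=0$ and $\eta<2$, so we may take
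\[
 m_d=2^d-2,\qquad m_j=2^{j+1}-4+2(d-j)\quad(2\le j<d),\qquad m_1=2d.
\]
This time put $\delta=\max\{0,d^2-9d\}$ and $\xi_0=2^d+6+\delta$.

If $\xi<\xi_0$, use (B) for $j=d$ and (A) for all other $j$. This gives
\[
 \mu\le2m+\tbinom d2\xi_0+2D=2^d(D-d+2)+4d^2-2d-4+\tbinom d2\delta .
\]
For $d=2,3,4,5$ the right side is $20$, $66$, $180$ and $470$, in each case less than $n_0$. For $d\ge6$ it is at most $2^dD$. Indeed, $4d^2\le2^d(d-2)$ for $6\le d\le9$, while for $d\ge10$ we have $4d^2+\binom d2\delta\le d^4/2\le2^d(d-2)$.

Suppose that $\xi\ge\xi_0$. We use (A) for $j=0$, at cost $2d$. Method (C) reaches $d$. For $3\le j<d$, put the index $d$ into slot $1$, the index $d-1$ (if it exceeds $j$) into slot $2$, and all others into slot $j$. The first two loads are at most $2^d+6$. The last is $2^d-2$ if $j=d-1$, and otherwise it is at most
\[
 m_3+\ldots+m_{d-2}=2^d+d^2-9d+4\le\xi_0.
\]
So every $j\ge3$ is reached.

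For $j=2<d$, put the index $d$ into slot $1$ and all others into slot $2$, whose load is then
\[
 L=m_2+\ldots+m_{d-1}=2^{d+1}+d^2-7d+2 .
\]
If $\xi<L$, we use (A) for $j=1$ and $j=2$, at a total cost of at most $3L+4d-6$. Since $m_1=m_2=2d$, method (C) would have cost $2L+2m_d+6d$. The excess is at most $d^2-9d\le\delta$. If $j=2$ is reached but $j=1$ is not, then $\xi<m_1+\ldots+m_d$. In this event (A) costs no more than (C) for $j=1$, because $(d-1)\eta<m_1$. In all cases, therefore,
\[
 \mu\le\sum_{j=1}^d(j+1)m_j+2d+\delta=(3d-1)2^d+\tfrac13d(d-5)(d+2)+6+\delta\le3d2^d.
\]
This completes the proof.
\end{proof}

Summing over the sets $\fr L(2^{i+1}\Delta)\setminus\fr L(2^i\Delta)$ with $i\ge0$, we deduce that
\begin{equation}\label{minor}
 \int_{\ba\notin\fr L(\Delta)}|S(\ba)|\D\ba\ll(XY)^{n-D}\Delta^{-1/4}.
\end{equation}
Taking $\Delta=\Delta_0$ here and in Proposition~\ref{Pvol}, we also see that
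\begin{equation}\label{L1}
 \int_{[0,1)^{d+1}}|S(\ba)|\D\ba\ll(XY)^{n-D}.
\end{equation}

\section{The main term}

Define
\begin{align*}
 S(q,\B a)&=q^{-2n}\sum_{\B x,\B y\bmod q}e\bigg(\sum_j\frac{a_j}{q}F_j(\B x,\B y)\bigg),\\
 I(\bg)&=\int_{[-1,1]^{2n}}e\bigg(\sum_j\gamma_jF_j(\B x,\B y)\bigg)\D\B x\D\B y .
\end{align*}
Suppose that $q\le Y$ and $\alpha_j=a_j/q+\gamma_j/P_j$. We restore the terms $\B y\in\cal E$, sort the variables into residue classes, and compare each sum with an integral. This gives
\begin{equation}\label{approx}
 (XY)^{-n}S(\ba)=S(q,\B a)I(\bg)+O\big(q(1+|\bg|)/Y\big).
\end{equation}

\begin{lem}\label{Lsing}
Let $h$ be the maximum of $|\bg|$ and the reduced denominators of the fractions $a_j/q$. Then $S(q,\B a)I(\bg)\ll h^{-\kappa}$, where $\kappa=n_0/(2^d-1)>2d+2$.
\end{lem}

\begin{proof}
We may assume that $h$ is large. Define $\Delta$ by $\Delta^{m+1}=h/2$, and suppose that $|S(q,\B a)I(\bg)|>\Delta^{-n_0}$. Take $X=Y$ large in terms of $q$ and $h$, and put $\ba=\B a/q+X^{-d}\bg$. By \eqref{approx} we have $\ba\in\fr L(\Delta)$. Lemma~\ref{Lall} provides $q_j\le h/2$ with $\|q_j\alpha_j\|\le\frac12hX^{-d}$. As $X$ is large, this forces $q_ja_j/q\in\Z$ and $|\gamma_j|\le h/2$ for all $j$, contrary to the definition of $h$.
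\end{proof}

There are $O(h^{2d+2})$ rational points in $[0,1)^{d+1}$ whose coordinates have denominators at most $h$, and each has common denominator $q\le h^{d+1}$. We apply Lemma~\ref{Lsing} first with $\bg=\bm0$ and then with $q=1$. It shows that
\[
 \fr S=\sum_{q=1}^\infty\ \sum_{\substack{\B a\bmod q\\(\B a,q)=1}}S(q,\B a)\qquad\text{and}\qquad\chi_\infty=\int_{\R^{d+1}}I(\bg)\D\bg
\]
converge absolutely, and that the tails $q>R$ and $|\bg|>R$ are $O(R^{-\nu})$ for some $\nu>0$. The integral $\chi_\infty$ is the usual real density. By multiplicativity and orthogonality we have $\fr S=\prod_p\chi_p$, where
\[
 \chi_p=\lim_{h\to\infty}p^{h(d+1-2n)}\#\{\B x,\B y\bmod p^h:\ F_j(\B x,\B y)\equiv0\bmod p^h\ \ (0\le j\le d)\}.
\]

\begin{prop}\label{Pcount}
The number of integer solutions of \eqref{sys} with $|\B x|\le X$, $|\B y|\le Y$ and $\B y\notin\cal E$ is $(XY)^{n-D}(\fr c+O(Y^{-\nu}))$ for some $\nu>0$. The constant $\fr c=\chi_\infty\fr S$ does not depend on $\cal E$.
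\end{prop}

\begin{proof}
The number in question is $\int S(\ba)\D\ba$. In view of \eqref{L1} we may assume that $Y$ is large. Put $R=Y^{1/(2d+6)}$, and let $\fr M$ be the union of the boxes $|\alpha_j-a_j/q|\le R/P_j$ with $q\le R$ and $(\B a,q)=1$. These are disjoint, and $\vol\fr M\ll R^{2d+3}(XY)^{-D}$.

Define $\Delta$ by $\Delta^{(d+1)2^d}=R$. Lemma~\ref{Lall} shows that $\fr L(\Delta)\subseteq\fr M$, so \eqref{minor} gives an acceptable bound for the complement of $\fr M$. On $\fr M$ we insert \eqref{approx}. The error term contributes $O((XY)^{n-D}R^{2d+5}/Y)$. The main term contributes $(XY)^{n-D}$ times the product of the truncations of $\fr S$ and $\chi_\infty$ at $R$.
\end{proof}

\section{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
The assertion about $\cal Z$ is in Lemma~\ref{LZ}. Apply Proposition~\ref{Pcount} with $\cal E=\cal Z\cup\cal Z'$. Since $n-\rho>2D$, the pairs with $\B x\in\cal Z$ contribute
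\begin{equation}\label{xZ}
 \ll X^\rho Y^n\ll(XY)^{n-D}X^{-1}.
\end{equation}
It remains to show that the solutions with $\B y\in\cal Z'\setminus\cal Z$ are negligible, which we do by changing coordinates.

The symmetric Pascal matrix $\Gamma=\big(\binom{i+j}{i}\big)_{0\le i,j<n}$ has determinant $1$, and all its minors are positive. Hence if $\B v\ne\bm0$ has exactly $a$ non-zero coordinates, then $\Gamma\B v$ has fewer than $a$ zero coordinates. Let $\tilde F(\B x)=F(\Gamma\B x)$, with exceptional sets $\tilde{\cal Z}=\Gamma^{-1}\cal Z$ and $\tilde{\cal Z}'$. We have $\nabla\tilde F(\Gamma^{-1}\B y)=\Gamma\nabla F(\B y)$ and $n-\rho>\rho$. Therefore $\Gamma^{-1}(\cal Z'\setminus\cal Z)$ is disjoint from $\cal E_1=\tilde{\cal Z}\cup\tilde{\cal Z}'$.

Now apply Proposition~\ref{Pcount} to $\tilde F$, with $X$ and $Y$ multiplied by a suitable constant, once for $\cal E_1$ and once for $\cal E_1\cup\Gamma^{-1}\cal Z'$. The difference of the two counts bounds the number of solutions with $\B y\in\cal Z'\setminus\cal Z$. The main terms cancel, so this number is $O((XY)^{n-D}Y^{-\nu})$.
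\end{proof}

Let $N_{\B y}(X)$ be the number of integer solutions $|\B x|\le X$ of \eqref{sys} for a given $\B y$. By \eqref{xZ},
\begin{equation}\label{rest}
 0\le N(X,Y)-N_{\cal U}(X,Y)\ll(XY)^{n-D}X^{-1}+\sum_{\substack{\B y\in\cal Z\cap\cal V\cap\Z^n\\0<|\B y|\le Y}}N_{\B y}(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Birch's theorem bounds the sum in \eqref{rest} by $O(X^{n-d}Y^\rho)$. This proves the second assertion.

For the first, fix $j$ with $2\le j\le d-1$. Put $r=n-\rho$, and let $N$ be the dimension of the space of forms of degree $d$. Consider the tuples $(F,[\B y],\B x_1,\ldots,\B x_r)$ in which $[\B y]\in\mathbb P^{n-1}$ and the $\B x_i$ are linearly independent singular points of $F_j(\,\cdot\,,\B y)$. The linear map $F\mapsto F_j(\,\cdot\,,\B y)$ is onto the space of forms of degree $j$. If the $\B x_i$ are taken as the first $r$ basis vectors, the conditions say that the monomials $x_i^{j-1}x_s$ with $i\le r$ and $s\le n$ are absent. There are at least $rn-\binom r2$ such monomials. The tuples therefore form a set of dimension at most $N+n-1+\binom r2$.

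Suppose that $F_j(\,\cdot\,,\B y)$ has a singular locus of dimension at least $r$ for some $\B y\ne\bm0$. Then the fibre above $F$ has dimension at least $r^2$. Such forms consequently lie in a set of codimension at least $\binom{r+1}2-n+1$. This is positive, since $r>n/2$ and $n>24$.
\end{proof}

Call $\B y\in\cal V\setminus\{\bm0\}$ a \emph{star point} if $F_2(\,\cdot\,,\B y),\ldots,F_{d-1}(\,\cdot\,,\B y)$ all vanish identically on the hyperplane $\nabla F(\B y)\cdot\B x=0$. The tangent hyperplane section at such a point is a cone with vertex $[\B y]$. Cools and Coppens \cite{CC} prove that a smooth projective hypersurface of degree $d\ge3$ has only finitely many points with the latter property.

\begin{lem}\label{Lstar}
Let $d\ge3$ and $n>4Dn_0$. Put $A=Y^{d(d-1)}$, and suppose that $A^2\le X^{1/5}$. For $\B y\in\cal V\cap\Z^n$ with $0<|\B y|\le Y$ we have
\[
 N_{\B y}(X)\ll\begin{cases}X^{n-d-1}&\text{if $\B y$ is a star point,}\\ A^2X^{n-d-6/5}&\text{otherwise.}\end{cases}
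\]
\end{lem}

\begin{proof}
We may assume that $X$ is large. Write $\nabla F(\B y)=(\B l,l_n)$, where without loss of generality $l_n\ne0$. For $\B z\in\Z^{n-1}$ put $\pi(\B z)=(l_n\B z,-\B l\cdot\B z)$ and $G(\B z)=F(\pi(\B z))$. A solution $\B x$ is determined by its first $n-1$ coordinates, and these form a zero of $G$ and of each form $F_j(\pi(\B z),\B y)$. The coefficients of $G$ are $O(A)$. Its singular locus has dimension at most $1$, because $\nabla F:\A^n\to\A^n$ is a finite map.

For star points, only finitely many forms $G$ arise up to scalar multiples, and the claim follows from Birch's theorem. Otherwise $G'(\B z)=F_j(\pi(\B z),\B y)$ is a non-zero form for some $2\le j\le d-1$. Its coefficients are $O(X^{O(1)})$, so there is a prime $p\in[X^{1/2},2X^{1/2}]$ modulo which it is non-zero. Then
\[
 N_{\B y}(X)\le\frac1p\sum_{h\bmod p}\int_0^1|S_h(\alpha)|\D\alpha,\qquad S_h(\alpha)=\sum_{|\B z|\le X}e\big(\alpha G(\B z)+hG'(\B z)/p\big).
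\]

Put $\Delta^{2^d}=X^{1/50}$ and $M=AX^{1/50}$. We apply the proofs of Lemmas~\ref{Ldiff} and \ref{Lapprox} with $(b,j)=(0,d)$ to $S_h(\alpha)$. The $d-1$ differences remove $G'$, the parameter $B$ becomes $A\Delta^m$, and $\cal W$ has codimension at least $n-2$. Lemma~\ref{Lnorm} is uniform in the coefficients, so the bound \eqref{goal} becomes $O(X^{n-1}\Delta^{2-n}(\log\Delta)^n)$. This is $o(X^{n-d-2})$, because $n>6d^2(d+1)2^d\ge54(d+1)2^d$. Hence $|S_h(\alpha)|\le X^{n-d-2}$ unless $\|q\alpha\|\le MX^{-d}$ for some $q\le M$.

The latter $\alpha$ form a set of measure $O(M^2X^{-d})$. For such $\alpha$, split the sum into blocks $\B z_0+q\B w$ with $\B w\in[0,p)^{n-1}$, leaving out a proportion $O(Mp/X)$ of the terms. On each block $e(\alpha G)$ is constant up to $O(AMp/X)$. As $q<p$, each block is a complete set of residues modulo $p$. Apply Weil's bound along the lines parallel to a vector at which $G'$ is non-zero modulo $p$. For $p\nmid h$ this yields
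\[
 S_h(\alpha)\ll X^{n-1}\big(p^{-1/2}+AMp/X\big)\ll X^{n-5/4}.
\]
Using the trivial bound for $h=0$, we conclude that
\[
 N_{\B y}(X)\ll X^{n-d-2}+M^2X^{n-d-5/4}\ll A^2X^{n-d-6/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We estimate the sum in \eqref{rest}, noting that $2d(d-1)\le\rho/3$. If $Y^{4\rho/3}\le X^{1/5}$, then Lemma~\ref{Lstar} applies. There are $O(Y)$ star points in the sum, so it is
\[
 \ll X^{n-d-1}Y+Y^{\rho}A^2X^{n-d-6/5}\ll X^{n-d-1}Y .
\]
Otherwise $X<Y^{7\rho}$. Since $n>8D\rho$, Birch's theorem then shows that the sum is
\[
 \ll X^{n-d}Y^\rho\le X^{n-D}Y^{7D\rho}\le(XY)^{n-D}Y^{-1}.
\]
Together with Theorem~\ref{T1}, this proves the asymptotic formula.

Finally, let $F=\sum_i(-1)^ix_i^d$ and $\B y=(t,t,0,\ldots,0)$ with $1\le t\le Y$. The quadratic form $F_2(\,\cdot\,,\B y)$ has rank $2$, so $\B y\in\cal Z$. Every $\B x$ with $x_1=x_2$ and $\sum_{i\ge3}(-1)^ix_i^d=0$ solves \eqref{sys}. The last equation has a non-singular rational solution, so Birch's theorem gives $\gg X^{n-d-1}$ such $\B x$ with $0<|\B x|\le X$. Thus
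\[
 N(X,Y)-N_{\cal U}(X,Y)\gg X^{n-d-1}Y=(XY)^{n-D}\,\frac{X^{D-d-1}}{Y^{n-D-1}},
\]
and the necessity of the condition follows from Theorem~\ref{T1}.
\end{proof}

\end{document}
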